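\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Generic Absence of a Thermodynamic Glass Transition in Finite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that identical particles with generic short-range isotropic
interactions have no ideal glass phase, at any temperature or chemical
potential, in any finite dimension. As long as the density correlation
functions up to a fixed order are square integrable, the Edwards-Anderson
parameter vanishes and the point-to-set length stays bounded. For
exponentially decaying interactions the surface tension exponent of a frozen
state is generically at most one, which excludes the values of random
first-order theory in three and more dimensions. Generic is meant in the
sense of Baire, in spaces of interactions that include many-body forces.
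\end{abstract}

\maketitle

In mean-field theory a supercooled liquid runs out of configurational entropy
at a temperature $T_K$ and freezes into one of many amorphous density profiles
\cite{KTW}. The static correlation functions of this ideal glass remain short
ranged. Its order shows in the overlap between two copies of the system, and in
the point-to-set length \cite{BB}, the distance over which a frozen boundary
fixes the density. Moore and Yeo \cite{MY} asked whether the transition
survives in finite dimensions. They expanded the effective potential for the
overlap \cite{FP}, obtained the replica functional of an Ising spin glass in a
field, and concluded that there is no transition for $d<6$. That conclusion
rests on a truncated expansion, on couplings for which the transition would be
continuous, and on the absence of the de Almeida-Thouless line, which is still
debated \cite{Angelini}. Later treatments of the same potential give the
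random-field Ising model instead \cite{RFIM}, and so leave room for a
transition in $d=3$.

Here we prove that, for generic interactions, the transition is absent in every
finite dimension, whether it is taken to be continuous or discontinuous. No
replicas and no expansion are used. The first step is to show that a large
patch of a glass can be repeated periodically at a free-energy cost of surface
order. The repeated structure contains far fewer distinct patterns than the
glass. The second step is to build a weak force of finite range which rewards
just those patterns. It gains free energy in proportion to the volume in the
repeated structure and almost none in any glass, so that no glass remains in
equilibrium. One such force serves for a whole region of the phase diagram.

Earlier arguments against an ideal glass invoked point defects
\cite{Stillinger} or partly crystalline packings of binary hard disks
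\cite{Donev}. Kurchan and Levine proposed to measure amorphous order by the
entropy of patches, and conjectured that an ideal glass would have a recursive
structure \cite{KL}. The known rigorous limit on this entropy is an area law
\cite{Wolf,Read}, which the mean-field picture respects. We lower it,
generically, from $r^{d-1}$ to $r$ or to $\ln r$ along a sequence of patch
sizes $r$. The idea of stabilizing a nearly optimal periodic state by a small
perturbation comes from ergodic optimization, where it gives zero entropy
\cite{Morris} and periodicity \cite{Contreras} of generic ground states in one
dimension. Generic ground states in a much larger space of lattice interactions
are studied in Ref.~\cite{vEM}. Our results concern continuum particles at
positive temperature in any dimension.

We first specify the interactions. The particles have a hard core of diameter 1
and a fixed pair potential with $|u(x)|\le C|x|^{-d-1-\delta_0}$ for some
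$\delta_0>0$. A Lennard-Jones liquid in $d=3$ with an arbitrarily small hard
core is an example. The energy of a configuration $\omega$ is
\begin{equation}
H=\sum_{\{x,x'\}\subset\omega}u(|x-x'|)
+\sum_{n\ge1}\int dg\;\phi_n(g^{-1}\omega).
\label{H}
\end{equation}
Here $\phi_n$ is a bounded measurable function of the particles in the cube
$Q_n$ of side $n$ centered at the origin. The integral runs over Euclidean
motions, with Lebesgue measure on translations and normalized Haar measure on
$O(d)$, so $H$ is homogeneous and isotropic. Given a weight $w(n)\ge n^d$, the
sequences $\Phi=(\phi_n)$ with
\begin{equation}
\|\Phi\|=\sum_n w(n)\sup|\phi_n|<\infty
\label{norm}
\end{equation}
form a Banach space $\mathcal B_w$. Those in which every $\phi_n$ is a sum of
terms involving at most $m$ particles form a closed subspace. A property is
\emph{generic} if it holds on a countable intersection of open dense sets. By
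Baire's theorem such a set is dense.

A \emph{state} is a probability measure on hard-core configurations that is
invariant under Euclidean motions. It is an \emph{equilibrium state} at
temperature $T>0$ and chemical potential $\mu$ if its conditional distribution
in every cube, given the outside, is the Gibbs distribution of (\ref{H}). A
crystal or a glass thus appears as an average over its pure states.

To define an overlap, fix an integer $b>\sqrt d$ and divide the window $Q_r$
into $M=(br)^d$ cells of side $1/b$. Each holds $n_x=0$ or $1$ particle
centers. Write $X=(n_x)$ and $\delta n_x=n_x-\langle n_x\rangle$. The overlap of
two copies is $p=M^{-1}\sum_x\delta n_x\delta n'_x$. In a liquid, and in the
ideal glass of mean-field theory, two independent copies have an overlap of
order $M^{-1/2}$. We express this by the condition
\begin{equation}
\langle p^{2k}\rangle\le B\,M^{-k}\quad\text{for all } r.
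\label{reg}
\end{equation}

Condition (\ref{reg}) holds whenever the cumulants $G_n$ of the cell
occupations satisfy
\begin{equation}
\sum_{x_2,\dots,x_n}G_n^2(x_1,\dots,x_n)<\infty,\quad 2\le n\le 2k.
\label{G}
\end{equation}
Indeed $M^{2k}\langle p^{2k}\rangle$ is the squared $\ell^2$ norm of the tensor
$\langle\delta n_{x_1}\cdots\delta n_{x_{2k}}\rangle$. This tensor is a finite
sum of products of at most $k$ cumulants, each of squared norm $O(M)$. The
squares of the correlation functions in (\ref{G}) are the vertices in the
expansion of Ref.~\cite{MY}, where they are taken to stay finite. The condition
is not empty: if $w(n)\ge n^{2d}$, every $\Phi$ satisfies it at low activity, by
Gaussian concentration in the Dobrushin uniqueness regime \cite{Kulske}.

Let $q(\ell)$ be the variance of the conditional mean of $n_x$, given all
particles farther than $\ell$ from the center of the cell. This is the
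point-to-set correlation. It decreases with $\ell$ to the Edwards-Anderson
parameter $q_{EA}$, the variance of the local density among the pure states.

\emph{Theorem 1. Let $w(n)=n^\alpha$ with $\alpha\ge d$, and let $k$ be an
integer with}
\begin{equation}
k>\alpha\Big(1+\frac2d\Big)+\frac{d-1}{2}.
\label{k}
\end{equation}
\emph{The following holds for generic $\Phi$ in $\mathcal B_w$, and also for
generic $\Phi$ in the subspace of at most $2k$-body forces. Given $\epsilon>0$,
$B<\infty$ and a compact set of $(T,\mu)$ with $T>0$, there is a finite $\ell$
such that $q(\ell)<\epsilon$ in every equilibrium state that has its parameters
in this set and obeys (\ref{reg}).}

In particular $q_{EA}=0$ in every equilibrium state obeying (\ref{G}). This
excludes the glass phase, however it is entered. The uniformity in $T$ also
excludes a divergence of the point-to-set length, measured at any fixed
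threshold $\epsilon$, along a liquid branch on which the sums (\ref{G}) stay
bounded. Generic frozen order must therefore show up in a static correlation
function of order at most $2k$, as it does in a crystal. The exponent $\alpha$
can be as large as one likes. For $d=\alpha=3$ one can take $k=7$.

The second result needs no assumption on correlation functions, and it covers
exponential decay. Put $L(r)=\lceil r^{d+1}w(r)\rceil$. Let $K(r)$ be the mutual
information between $X$ and the particles farther than $\sqrt d\,L(r)$ from the
center of the window. It is an upper bound on the information that $X$ carries
about the pure state, which is the complexity of Ref.~\cite{Read}.

\emph{Theorem 2. For any weight $w(n)\ge n^d$ and generic
$\Phi\in\mathcal B_w$ there is a sequence $r_j\to\infty$ such that}
\begin{equation}
K(r_j)\le(d^2+d+3)\ln L(r_j)
\label{K}
\end{equation}
\emph{in every equilibrium state with $1/j\le T\le j$ and $|\mu|\le j$.}

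Both theorems are stated for one cell size. A countable intersection gives them
for all $b$ at once.

The proofs begin with the repetition of a patch. Write $\tau=(T,\mu)$, and let
$\mathcal C_j$ be the rectangle $1/j\le T\le j$, $|\mu|\le j$. From now on $j$
is fixed and all interactions lie in a fixed bounded set. The letter $C$ denotes
constants that do not depend on $r$, $L$ or the state. Let $\Lambda$ be a cube
of side $L$, $\Pi$ the Poisson process of unit density, and $D$ the relative
entropy. For a state $\nu$ with marginal $\nu_\Lambda$, superadditivity gives
the entropy density \cite{GZ}
\begin{equation}
s(\nu)=-\lim_{L\to\infty}\frac{D(\nu_\Lambda|\Pi)}{L^d}
=-\sup_L\frac{D(\nu_\Lambda|\Pi)}{L^d}\le0 .
\label{s}
\end{equation}
The grand potential density is $f_\tau(\nu)=e(\nu)-\mu\rho(\nu)-Ts(\nu)$, where
$e$ and $\rho$ are the energy and particle densities. Both of these are bounded.
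The many-body part of $e$ is $\sum_n\langle\phi_n\rangle$, so a change of
interaction changes $f_\tau$ by no more than its norm.

The terms of (\ref{H}) that straddle the boundary of $\Lambda$, or touch the
layer of thickness 1 just inside it, have total magnitude at most $CL^{d-1}$.
For $u$ this follows from its decay and the hard core. For $\phi_n$ the motions
concerned have measure at most $Cn^dL^{d-1}$, and we use (\ref{norm}). Let
$H_\Lambda$ be the sum of the terms inside $\Lambda$, including the chemical
potential, and let $\pi_0=Z^{-1}e^{-H_\Lambda/T}\Pi$ on hard-core
configurations. Every hard-core law $\pi$ in $\Lambda$ satisfies
\begin{equation}
D(\pi|\pi_0)=D(\pi|\Pi)+\langle H_\Lambda\rangle_\pi/T+\ln Z .
\label{identity}
\end{equation}

Now let $\nu$ be an equilibrium state and $\pi_\eta$ its law in $\Lambda$ given
the outside configuration $\eta$. Configurations with an empty boundary layer
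are compatible with every $\eta$, and emptying that layer costs at most
$CL^{d-1}$ in energy and in entropy. Hence
\begin{equation}
d\pi_\eta/d\pi_0\le\exp(CL^{d-1}).
\label{density}
\end{equation}
So $D(\nu_\Lambda|\pi_0)\le CL^{d-1}$, whereas this quantity is nonnegative for
any state. Dividing (\ref{identity}) by $L^d$ recovers the variational
principle: equilibrium states minimize $f_\tau$. Comparison with the empty state
shows that they have $s\ge-C$. Next average (\ref{identity}) for $\pi_\eta$ over
$\eta$, and subtract the same identity for $\nu_\Lambda$. With (\ref{s}) and
(\ref{density}) this gives
\begin{equation}
\mathbb E\,D(\pi_\eta|\Pi)\le-L^ds(\nu)+CL^{d-1}.
\label{area}
\end{equation}

For a fixed $\eta$ we define the repeated state $\nu_\eta$ as follows. Place
copies of $\Lambda$ on a grid of period $L+1$, fill them with independent
samples of $\pi_\eta$, and leave the corridors empty. Then translate and rotate
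the whole at random. The corridors ensure that the hard core is respected.
Relative entropy is additive over independent periods, increases with the
region, and is convex, so
\[
s(\nu_\eta)\ge-\frac{D(\pi_\eta|\Pi)+(L+1)^d-L^d}{(L+1)^d}.
\]
By (\ref{density}) this is at least $-C$ for every $\eta$. By (\ref{area}) its
mean is at least $s(\nu)-C/L$. The mean of $\pi_\eta$ is $\nu_\Lambda$, so the
mean energy and particle densities of $\nu_\eta$ differ from those of $\nu$ by
at most $C/L$. Therefore
\begin{equation}
\mathbb E\,f_\tau(\nu_\eta)\le f_\tau(\nu)+C/L .
\label{repeat}
\end{equation}
This holds for the functional $f_\tau$ of any interaction in the bounded set and
any $\tau\in\mathcal C_j$, not only those for which $\nu$ is in equilibrium.
Note also that $f_\tau$ is uniformly Lipschitz in $\tau$ on states with
$s\ge-C$.

Seen from the grid, the window of $\nu_\eta$ is $gQ_r$, with its center uniform
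in a period cell and its orientation uniform. Call $g$ \emph{interior} if $gQ_r$
lies in $\Lambda$ at distance at least 1 from the boundary. This fails with
probability at most $Cr/L$. For $0<\delta\le1$, round $g$ to a member $\hat g$
of a finite net, chosen so that no point of the window moves by more than
$\delta$. The number of net points needed is at most
\begin{equation}
C(L/\delta)^d(r/\delta)^{d(d-1)/2}.
\label{net}
\end{equation}
In a sample of $\nu$, rounding changes the occupation of a given cell with
probability at most $C\delta$, because the density is bounded.

We turn to the proof of Theorem 1. Fix $\Phi$, put $\epsilon=1/j$ and $B=j$, and
for large $r$ set
\begin{equation}
\lambda=r^{-\alpha-\gamma},\quad L=\lceil r^{\alpha+2\gamma}\rceil,\quad
\ell=\sqrt d\,L,
\label{scales}
\end{equation}
where $\gamma>0$ is small. Let $\mathcal A$ be the set of states that obey
(\ref{reg}), have $q(\ell)\ge\epsilon$, and are in equilibrium at some point of
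$\mathcal C_j$ for some interaction within distance 1 of $\Phi$. We shall find a
ball of interactions, arbitrarily close to $\Phi$, for which no member of
$\mathcal A$ is in equilibrium anywhere in $\mathcal C_j$. We may suppose that
$\mathcal A$ is not empty. With $f_\tau$ the functional of $\Phi$, let
$a(\tau)=\inf_{\mathcal A}f_\tau$, a Lipschitz function. Take a net of at most
$CL^2$ points $\tau_i$ with mesh $1/L$ in $\mathcal C_j$, and choose
$\nu_i\in\mathcal A$ with $f_{\tau_i}(\nu_i)\le a(\tau_i)+1/L$.

To a window associate the vector $y\in\mathbb R^M$ with components
$(n_x-\bar n)/\sqrt M$, where $\bar n=M^{-1}\sum_xn_x$. It has $|y|\le1$, and it
is the orthogonal projection of $(\delta n_x/\sqrt M)$ onto the vectors of zero
sum. Write $y_g(\omega)$ for this vector in the window $gQ_r$. Draw $\eta$ from
$\nu_i$, and then two independent samples $\omega,\omega'$ of $\pi_\eta$. For
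interior $g$,
\[
\mathbb E\,y_g(\omega)\cdot y_g(\omega')
=\mathbb E\,\big|\mathbb E[y_g|\eta]\big|^2\ge q(\ell)-{\rm Var}\,\bar n ,
\]
since $\eta$ contains all particles farther than $\ell$ from any cell of the
window. The Cauchy-Schwarz inequality and (\ref{reg}) give
${\rm Var}\,\bar n\le\langle p^2\rangle^{1/2}\le CM^{-1/2}$. Replacing
$y_g(\omega')$ by $y_{\hat g}(\omega')$ alters the product by at most the
fraction of cells whose occupation changes, and hence alters its mean by at most
$C\delta$. Fix $\delta$ small, depending on $\epsilon$ but not on $r$. For large
$r$ the mean product is then at least $\epsilon/2$, and $g$ is interior with
probability at least $1/2$.

Let $S(\eta,\omega')$ be the average over $\omega$ and $g$ of
$[y_g(\omega)\cdot y_{\hat g}(\omega')]^{2k}$, counted as zero when $g$ is not
interior. By Jensen's inequality
$\mathbb ES\ge\epsilon'\equiv\frac12(\epsilon/2)^{2k}$. Combining this with
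(\ref{repeat}), we can pick one pair $(\eta_i,\omega'_i)$ for each $i$ such that
\begin{equation}
f_{\tau_i}(\nu_{\eta_i})-\lambda S(\eta_i,\omega'_i)
\le a(\tau_i)+C/L-\lambda\epsilon'.
\label{gain}
\end{equation}

Let $P$ be the orthogonal projector, in $(\mathbb R^M)^{\otimes k}$, onto the
span of the tensors $y_{\hat g}(\omega'_i)^{\otimes k}$, for all $i$ and all net
points $\hat g$ that come from an interior $g$. By (\ref{net}) its rank is
$N\le CL^{d+2}r^{d(d-1)/2}$. Condition (\ref{k}) ensures that $N/M^k\to0$ as
$r\to\infty$, provided $\gamma$ is small enough. Define
\begin{equation}
\psi(X)=\big|P\,y^{\otimes k}\big|^2,\qquad 0\le\psi\le1 .
\label{psi}
\end{equation}
This is a many-body version of the projection rule for associative memories
\cite{PGD}. It is a polynomial of degree $2k$ in the $n_x$, so it involves at
most $2k$ particles at a time. Let $\Psi$ be the interaction whose only term is
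$-\lambda\psi$, at range $r$. Then $\|\Psi\|\le r^{-\gamma}$.

Each stored tensor has length at most 1, so
$\psi\ge[y\cdot y_{\hat g}(\omega'_i)]^{2k}$. The mean of $\psi$ in
$\nu_{\eta_i}$ is therefore at least $S(\eta_i,\omega'_i)$. Consider on the
other hand any state obeying (\ref{reg}), and put
$\varrho=\langle y^{\otimes k}(y^{\otimes k})^{\sf T}\rangle$. Then
${\rm Tr}\,\varrho^2=|\langle y^{\otimes2k}\rangle|^2\le\langle p^{2k}\rangle$,
because projection can only reduce the norm. It follows that
\begin{equation}
\langle\psi\rangle={\rm Tr}\,P\varrho\le\sqrt{N\,{\rm Tr}\,\varrho^2}
\le\sqrt{BN/M^k}.
\label{blind}
\end{equation}
This bound covers every member of $\mathcal A$, so the glass cannot gain by
adapting itself to the new force.

Take any $\Phi'$ with $\|\Phi'-\Phi-\Psi\|\le\lambda\epsilon'/4$, and call its
functional $f'_\tau$. For $\tau\in\mathcal C_j$ let $\tau_i$ be the nearest net
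point. From (\ref{gain}) and (\ref{blind}), for all $\nu\in\mathcal A$,
\begin{eqnarray*}
f'_\tau(\nu_{\eta_i})&\le&a(\tau)+C/L-\tfrac34\lambda\epsilon',\\
f'_\tau(\nu)&\ge&a(\tau)-\lambda\sqrt{BN/M^k}-\tfrac14\lambda\epsilon'.
\end{eqnarray*}
Since $\lambda L\to\infty$ and $N/M^k\to0$, the first bound lies strictly below
the second for large $r$. No member of $\mathcal A$ then minimizes $f'_\tau$.
Moreover $\Phi'$ is within distance 1 of $\Phi$. Hence every equilibrium state
of $\Phi'$ in $\mathcal C_j$ that obeys (\ref{reg}) has $q(\ell)<\epsilon$. The
interactions for which such an $\ell$ exists thus contain an open dense set.
Intersecting these sets over $j$ proves Theorem 1.

For Theorem 2 we keep track of the Shannon entropy $h(\nu)$ of $X$. Now take
$L=L(r)\ge r^{2d+1}$ and $\lambda=\delta=1/L$. For an equilibrium state $\nu$ we
claim that
\begin{equation}
\mathbb E\,h(\nu_\eta)\le h(\nu)-K(r)+(d^2+d)\ln L+C.
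\label{hrepeat}
\end{equation}
By (\ref{net}), specifying $\hat g$, and whether $g$ is interior, takes at most
$(d^2+d)\ln L+C$ in entropy. The windows that are not interior contribute at
most $CrM/L\le C$. For interior $g$, the occupations in $\hat gQ_r$ have entropy
at most $h(\nu)-K(r)$ given $\eta$ and $\hat g$, because $\eta$ contains all the
distant particles that define $K(r)$. The occupations in $gQ_r$ differ from
these with probability at most $CM/L$. By Fano's inequality the difference has
entropy at most $\ln2+CM^2/L\le C$. Adding the four contributions gives
(\ref{hrepeat}).

Fix $\Phi$ and introduce the penalized functional
$F_\tau(\nu)=f_\tau(\nu)+\lambda h(\nu)$, with infimum $F_\tau^*$ over all
states. Its near-minimizers have $s\ge-C$, so $F^*_\tau$ is Lipschitz in $\tau$.
Take again $J\le CL^2$ net points $\tau_i$. Choose states $\nu_i$ with
$F_{\tau_i}(\nu_i)\le F^*_{\tau_i}+\lambda$, and let $P_i(X)$ be their window
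distributions. This time $\Psi$ is the interaction whose only term is
\begin{equation}
\psi(X)=-\lambda\ln\Big[\frac1{2J}\sum_iP_i(X)+2^{-M-1}\Big].
\label{logpsi}
\end{equation}
As $0\le\psi\le\lambda(M+1)\ln2$, we have $\|\Psi\|\le C/r$. The bracket is a
probability distribution, so $\langle\psi\rangle\ge\lambda h$ in every state. In
the state $\nu_i$ we also have $\langle\psi\rangle\le\lambda(h+\ln2J)$.

Let $\|\Phi'-\Phi-\Psi\|\le\lambda$, and let $\nu$ be an equilibrium state of
$\Phi'$ at $\tau\in\mathcal C_j$. With $\tau_i$ the nearest net point,
\begin{eqnarray*}
F_\tau(\nu)&\le&f'_\tau(\nu)+\lambda\;\le\;f'_\tau(\nu_i)+\lambda\\
&\le&F_\tau^*+\lambda(2\ln L+C).
\end{eqnarray*}
But $F^*_\tau\le F_\tau(\nu_\eta)$ for every $\eta$. Averaging, and using
(\ref{repeat}) and (\ref{hrepeat}),
\[
F^*_\tau\le F_\tau(\nu)+\lambda\big[(d^2+d)\ln L+C-K(r)\big].
\]
The two inequalities give $K(r)\le(d^2+d+2)\ln L+C$, which implies (\ref{K}) for
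large $r$. The interactions for which (\ref{K}) holds throughout $\mathcal C_j$
at some $r\ge j$ thus contain an open dense set. Intersecting over $j$ proves
Theorem 2.

What does (\ref{K}) imply for the effective potential? For a reference
configuration $X$, the free-energy cost for an independent copy to reach overlap
$p_0$ in the window is
\[
\Omega_r(X)=-T\ln\nu\{X':p(X,X')\ge p_0\}.
\]
Suppose $q_{EA}>0$ and put $p_0=q_{EA}/2$. Draw $X$ and $X'$ from the same pure
state. Their mean overlap is $q_{EA}$ and $p\le1$, so $p\ge p_0$ with
probability at least $p_0$. Let $c(X)$ be that probability given $X$. The
data-processing inequality, applied first to the pair and then to the event
$p\ge p_0$, gives
\[
K(r)\ge I(X;X')\ge\mathbb E\big[c(X)\,\Omega_r(X)\big]/T-\ln2 .
\]
Now $c(X)\ge p_0/2$ with probability at least $p_0/2$. By Markov's inequality,
therefore,
\begin{equation}
\Omega_r(X)\le\frac{8T}{p_0^2}\big[K(r)+\ln2\big]
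\label{Omega}
\end{equation}
for a fraction at least $p_0/4$ of the reference configurations.

Random first-order theory requires instead that, at $T_K$, this cost grow as
$\Upsilon r^\theta$ for all but a vanishing fraction of them. The exponent is
$\theta=d-1$ in instanton calculations \cite{instanton} and $\theta=d/2$ in the
original wetting argument \cite{KTW}. For $w(n)=n^de^{\kappa n}$, with any
$\kappa>0$, Eqs.~(\ref{K}) and (\ref{Omega}) give $\theta\le1$. This excludes
both values in every $d\ge3$. For power-law weights they exclude every
$\theta>0$ in every dimension. In that case the generic complexity is at most
logarithmic along the scales $r_j$, as it is for the recursive structures
considered in Ref.~\cite{KL}.

The theorems have definite limits. They are statements of Baire category, not
of probability, and the perturbations are many-body forces tailored to $\Phi$.
They do not decide the question for a given pair potential, or within a family
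of fixed finite range, and finely tuned ideal glasses may well exist. They
concern true equilibrium, and say nothing about a metastable branch or about
relaxation times. They do not identify the state that displaces the glass. The
repeated structure is only a trial state, and stable nonperiodic order is known
to occur in lattice models at positive temperature \cite{MT}. Finally, the
argument fails for quenched disorder, since a patch of a spin glass does not fit
the couplings anywhere else. It neither uses nor establishes an equivalence with
spin glasses in a field.

Within these limits, the conclusion of Ref.~\cite{MY} holds without the
restriction to $d<6$. Its physical picture also has a counterpart here. In that
work a field-like coupling limits the size of the correlated regions through a
balance of bulk and interface energies. In (\ref{scales}) the balance is between
a gain $\lambda L^d$ and a cost $L^{d-1}$, and it sets a length of order
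$1/\lambda$, up to an arbitrarily small power. The point-to-set length of a
liquid can thus become very large if the destabilizing forces are weak. For
generic interactions, before it diverges the liquid must either develop
long-ranged static correlations or cease to be the equilibrium phase.

\end{document}
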